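\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Sph}{\mathbf{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{A direct approach to products in the\\ $3$-primary $\be$-family}
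\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending work of Toda and Shimomura, Davies determined how many factors from the $144$-periodic family $\{\be_{1+9s}\}$ are needed to annihilate each of the $3$-primary classes $1$, $\be_{2+9t}$, $\al_1\be_{2+9t}$, and $[\al_1\be_{3/3}]$. We give a simpler proof of this theorem. The vanishing statements follow from the binomial theorem, applied to a $v_2^9$-self-map which is central up to a square-zero error. The nonvanishing statements follow from a short calculation in group cohomology and a single $d_5$-differential.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Every element of positive degree in the stable homotopy ring $\pi_\ast\Sph$ is nilpotent, but exact exponents are rarely known. At the prime $3$, where we work throughout, Toda found that $\be_1\in\pi_{10}\Sph$ satisfies $\be_1^5\neq0$ and $\be_1^6=0$. This article concerns the periodic form of this fact and of three similar ones.

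Let $V=\Sph/(3,v_1)$ and let $j\colon V\to\Sph^6$ be the projection to the top cell. Let $b\in\pi_{16}V$ be the class detected by $v_2$, and $b^\ast\colon\Sigma^{10}V\to\Sph$ its Spanier--Whitehead dual. A self-map $v\colon\Sigma^{144}V\to V$ inducing $v_2^9$ on $\BP$-homology gives two families
\begin{equation}\label{eq:families}
\be_{1+9s}=jv^sb\in\pi_{10+144s}\Sph,\qquad
\be_{2+9t}=b^\ast v^tb\in\pi_{26+144t}\Sph.
\end{equation}
Up to sign, they are detected in the Adams--Novikov spectral sequence (ANSS) by the Greek letter elements of the same names; see Behrens--Pemmaraju \cite[Cor.~1.2]{BP}. We take for $v$ the self-map that comes from the class $v_2^9$ of Belmont--Shimomura \cite{BS}; see Definition~\ref{df:v}. We also write $[\al_1\be_{3/3}]\in\pi_{37}\Sph$ for a class detected by $\al_1\be_{3/3}$.

\begin{theoremalph}\label{main}
For all integers $s_i,t\geq0$, the following hold in $\pi_\ast\Sph$.
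\begin{enumerate}
\item $\prod_{i=1}^A\be_{1+9s_i}$ is nonzero exactly when $A\leq5$.
\item $\be_{2+9t}\prod_{i=1}^B\be_{1+9s_i}$ is nonzero exactly when $B\leq2$.
\item $\al_1\be_{2+9t}\prod_{i=1}^C\be_{1+9s_i}$ is nonzero exactly when $C\leq2$.
\item $[\al_1\be_{3/3}]\prod_{i=1}^D\be_{1+9s_i}$ is nonzero exactly when $D\leq1$.
\end{enumerate}
\end{theoremalph}

This is Davies' theorem \cite[Th.~A]{Dav}, and versions of parts 1 and 2 go back to Shimomura \cite{Shi}. In \cite{Dav} the self-map is fixed but not specified, so let us say where our choice matters. The nonvanishing statements are proved for all homotopy classes with the indicated names in the ANSS. The vanishing statements are proved as equalities in $\pi_\ast\Sph$ for our $v$. For other representatives they follow modulo higher Adams--Novikov filtration, and we claim no more than this for them.

For the vanishing half, Davies rearranges products using a relation of Toda on the $E_2$-page. Such a relation controls a product only modulo higher filtration, and we work in homotopy instead. We show that $v\wedge1-1\wedge v$ squares to zero on $V\wedge V$. This lets us collect all the powers of $v$ in a product, and every case then reduces to one calculation of $\pi_nV$ for $62\leq n\leq67$. No spectral sequence appears in this argument. It borrows Toda's operator $\theta$ on maps of modules over the Moore spectrum \cite{Toda}, and comparing $v\wedge1$ with $1\wedge v$ is an idea familiar from Hopkins--Smith \cite{HS}.

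For the nonvanishing half, we keep two ideas from earlier work. The first, due to Carrick--Davies \cite{CD}, is to detect $\be_{2+9t}$ in the fibre of an Adams operation. The second, from \cite{Dav}, is that a differential killing one of our products would have to start on or below the known $2$-line. Davies implements these with synthetic spectra, Adams operations on topological modular forms, the full modified ANSS of the resulting spectrum $\mathrm{J}^2$, and the Hurewicz images computed in \cite{BS,CD}. We use none of these. Our Adams operation is a central element of the Morava stabiliser group, which acts by scalars, and we prove the required detection statements directly.

Besides the existence of the families and classical facts about the ANSS, we cite three calculations: the stable stems $56$ to $67$, the $2$-line of the ANSS, and the cohomology of the finite group $G_{24}$ with its first differential. Each is stated where it is used.

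\subsection*{Outline}
Section~\ref{sec:vanishing} constructs $v$ and proves the vanishing statements. Section~\ref{sec:fixed} compares the ANSS with a homotopy fixed point spectral sequence. Section~\ref{sec:nonvanishing} deduces the nonvanishing statements and Theorem~\ref{main}.

\subsection*{Notation}
We write $[X,Y]_n=[\Sigma^nX,Y]$ and omit suspensions from composites. Let $M=\Sph/3$, with Adams self-map $v_1$, and fix cofibre sequences
\[
\Sph\xrightarrow{3}\Sph\xrightarrow{i_0}M\xrightarrow{p_0}\Sph^1,\qquad
\Sigma^{4r}M\xrightarrow{v_1^r}M\xrightarrow{i_r}M_r\xrightarrow{p_r}\Sigma^{4r+1}M\quad(r\geq1).
\]
Thus $V=M_1$, $j=p_0p_1$, and $\al_1=p_0v_1i_0$. We abbreviate $\Ext^{f,m}_{\BP_\ast\BP}(\BP_\ast,N)$ to $\Ext^{f,m}(N)$, and omit $N$ when it is $\BP_\ast$. Here $m$ is the internal degree, so the stem is $m-f$. The connecting homomorphisms for multiplication by $3$ and by $v_1^r$ are $\delta_0$ and $\delta_r$.

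We use the following classical facts; see \cite[Chs.~4--5]{Rav}. The group $\Ext^{f,m}$ vanishes unless $4\mid m$. The $0$- and $1$-lines consist of permanent cycles. Finally, $\be_1=\pm\langle\al_1,\al_1,\al_1\rangle$ and $d_5(\be_{3/3})=\pm\al_1\be_1^3$.

\section{Vanishing of products via an almost central self-map}\label{sec:vanishing}
Both $\pi_nM$ and $\pi_nV$ vanish for $n=1,2,5,6$. As $M$ has cells in dimensions $0,1$ and $V$ has cells in dimensions $0,1,5,6$, it follows that
\begin{equation}\label{eq:low}
[M,M]_0=[V,V]_0=\F_3,\qquad [M,M]_1=[M,M]_5=[V,V]_{-4}=0.
\end{equation}
Call a spectrum $Z$ \emph{admissible} if $v_1^4\wedge1$ is null on $M\wedge Z$. In this case $Z\wedge X$ is admissible for every $X$.

\begin{lemma}\label{lm:admissible}
The spectrum $V$ is admissible.
\end{lemma}

\begin{proof}
Consider the self-maps $L=v_1\wedge1$ and $R=1\wedge v_1$ of $M\wedge M\simeq M\vee\Sigma M$, and the symmetry $T$. By \eqref{eq:low}, the matrices of $R$ and $T$ are triangular of the same shape, and the diagonal entries of $T$ are scalars. Hence $L=TRT^{-1}$ is triangular with the same diagonal as $R$, so $(L-R)^2=0$. As $L$ and $R$ commute,
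\[L^2=R(2L-R)=(2L-R)R.\]
The map $h=v_1^2\wedge1$ on the cofibre $M\wedge V$ of $R$ therefore satisfies $h(1\wedge i_1)=0$ and $(1\wedge p_1)h=0$. The first equation gives $h=h'(1\wedge p_1)$ for some $h'$, and the second then gives $h^2=0$.
\end{proof}

Belmont--Shimomura \cite[\S4]{BS} prove that there is a class $u_8\in\pi_{144}M_8$ with $\BP$-Hurewicz image $v_2^9$. Choose $\rho\colon M_8\to M_4$ with $\rho i_8=i_4$ and $p_4\rho=v_1^4p_8$, and put $u=\rho u_8$. Then $u$ has Hurewicz image $v_2^9$, and $p_4u$ is divisible by $v_1^4$.

If $Z$ is admissible, then $p_4u\wedge1_Z=0$ and $i_4\wedge1_Z$ is a split monomorphism. So there is a \emph{unique} homotopy class
\[
u_Z\colon\Sigma^{144}Z\to M\wedge Z\qquad\text{with}\qquad(i_4\wedge1)u_Z=u\wedge1_Z.
\]
By uniqueness, $u_Z$ is natural for all maps between admissible spectra, and $u_{Z\wedge X}=u_Z\wedge1_X$.

\begin{mydef}\label{df:v}
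For an admissible $Z$, set $\ep_Z=(p_0\wedge1)u_Z\in[Z,Z]_{143}$. Given a retraction $\mu\colon M\wedge Z\to Z$ of $i_0\wedge1$, set $v_\mu=\mu u_Z\in[Z,Z]_{144}$. For $Z=V$ such a retraction exists by \eqref{eq:low}. We fix one and write $v=v_\mu$ and $\ep=\ep_V$.
\end{mydef}

The map $v$ induces $v_2^9$ on $\BP_\ast V$. Indeed, $u\wedge1_V$ sends the bottom class to $v_2^9$ times the bottom class. So does $u_V$, as $i_4\wedge1$ is injective on $\BP$-homology, and hence so does $v$.

By naturality, the maps $\ep_Z$ commute with all graded maps between admissible spectra, up to the Koszul sign. In particular $\ep v=v\ep$. Since $\ep$ has odd degree, we also get $\ep^2=-\ep^2$, so $\ep^2=0$.

\begin{lemma}\label{lm:commutator}
Let $Z,Z'$ be admissible, with retractions $\mu,\mu'$. For each $g\in[Z,Z']_n$ there is a $\theta\in[Z,Z']_{n+1}$ with $v_{\mu'}g-gv_\mu=\theta\ep_Z$.
\end{lemma}

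\begin{proof}
The map $\mu'(1\wedge g)-g\mu$ vanishes on $i_0\wedge1$, so it has the form $\theta(p_0\wedge1)$. Precompose with $u_Z$ and use $(1\wedge g)u_Z=u_{Z'}g$.
\end{proof}

We apply this lemma twice. The first application collects the powers of $v$ in a product.

\begin{lemma}\label{lm:collect}
Let $c\in\pi_\ast V$, let $g_1,\dots,g_r\in\{j,b^\ast\}$, and let $t_1,\dots,t_r\geq0$ have sum $n$. Put $c_0=(g_1b)\cdots(g_rb)\,c$. Then
\[
(g_1v^{t_1}b)\cdots(g_rv^{t_r}b)\,c=v^nc_0+v^{n-1}\ep c_1
\]
for some $c_1\in\pi_{|c_0|+1}V$. The last term is omitted if $n=0$.
\end{lemma}

\begin{proof}
The spectrum $V\wedge V$ has two retractions, namely $\mu\wedge1$ and its conjugate under the symmetry. By naturality, the associated self-maps are $v\wedge1$ and $1\wedge v$, and $\ep_{V\wedge V}=\ep\wedge1=1\wedge\ep$. Lemma~\ref{lm:commutator}, applied to the identity map, gives
\[v\wedge1-1\wedge v=(1\wedge\ep)\kappa\]
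for some $\kappa$ of degree $1$. The left side commutes with $1\wedge v$. The right side squares to zero, as $1\wedge\ep$ anticommutes with $\kappa$. So for $t\geq1$ the binomial theorem gives
\[v^t\wedge1=1\wedge v^t+t\,(1\wedge v^{t-1}\ep)\kappa.\]
Precomposing with $b\wedge c$ and postcomposing with $g_1\wedge1$ proves the case $r=1$. The general case follows by induction, since multiplication by an element of $\pi_\ast\Sph$ of even degree commutes with $v$ and $\ep$, and $\ep^2=0$.
\end{proof}

The second application shows that, in the relevant degrees, both terms die on the top cell.

\begin{lemma}\label{lm:range}
If $c\in\pi_kV$ with $62\leq k\leq67$, then $jv^nc=jv^n\ep c=0$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Put $\gamma=\be_1\be_2^2$. By \cite[Tab.~A3.4]{Rav}, the nonzero groups $\pi_k\Sph$ with $56\leq k\leq67$ are $\pi_{62}\Sph=\F_3\{\gamma\}$, $\pi_{65}\Sph=\F_3\{\al_1\gamma\}$, and the cyclic image of $J$ for $k=59,63,67$. Hence the nonzero groups $\pi_kM$ with $57\leq k\leq67$ have the following bases.
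\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
59&60&62&63&64&65&66&67\\\hline
v_1^{14}i_0\al_1&v_1^{15}i_0&i_0\gamma&v_1^{15}i_0\al_1,\ p_1b\be_2^2&v_1^{16}i_0&i_0\al_1\gamma&v_1i_0\gamma&v_1^{16}i_0\al_1
\end{array}
\]
Indeed, the dimensions are given by the long exact sequence of $M$. The classes $v_1^ri_0$ and $v_1^ri_0\al_1$ are nonzero for all $r$, being detected on the $0$- and $1$-lines. The map $p_0$ sends $v_1i_0\gamma$ to $\al_1\gamma$. It sends $p_1b\be_2^2$, which is killed by $v_1$, to $\gamma$.

The table shows that $v_1$ is injective on $\pi_{k-5}M$ for $62\leq k\leq67$. In this range $\pi_\ast V$ is therefore the cokernel of $v_1$, which is spanned by
\[
(i_1i_0j)(b\be_2^2),\qquad(i_1p_1)(b\be_2^2),\qquad(i_1i_0j)(b\al_1\be_2^2).
\]
So we may assume that $c=ec'$, where $e$ is a self-map of $V$ of degree $-5$ or $-6$. As $\ep e=\pm e\ep$, it suffices to show that $jv^ne=0$ for all such $e$.

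We use induction on $n$. The case $n=0$ holds because $V$ has dimension $6$. By Lemma~\ref{lm:commutator},
\[jv^{n+1}e=(jv^ne)v+(jv^n\theta)\ep,\]
where $\theta$ has degree $-5$ or $-4$. In the latter case $\theta=0$ by \eqref{eq:low}. So both terms vanish by induction.
\end{proof}

\begin{cor}\label{cor:vanishing}
For all $s_i,t\geq0$, the following products are zero in $\pi_\ast\Sph$:
\[
\prod_{i=1}^6\be_{1+9s_i},\qquad
\be_{2+9t}\prod_{i=1}^3\be_{1+9s_i},\qquad
[\al_1\be_{3/3}]\prod_{i=1}^2\be_{1+9s_i}.
\]
\end{cor}

\begin{proof}
Write each product as $jv^{s_1}(wb)$, where $w$ is the product of the factors other than $\be_{1+9s_1}$. Expand $wb$ by Lemma~\ref{lm:collect}, with $c=b$ in the first two cases and $c=[\al_1\be_{3/3}]b$ in the third. The class $c_0$ has degree $66$, $62$, and $63$, respectively, so Lemma~\ref{lm:range} applies to both $c_0$ and $c_1$.
\end{proof}

\begin{remark}
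The class $c_0$ need not itself be zero. In the second case $c_0=\be_1^2\be_2b$, and $b^\ast c_0=\be_1^2\be_2^2$ is nonzero in $\pi_{72}\Sph$ by \cite[Tab.~A3.4]{Rav}. On this point we differ from \cite[\S2]{Dav}, where this $c_0$ is asserted to vanish.
\end{remark}

\section{The homotopy fixed point spectral sequence for \texorpdfstring{$G_{24}\times\Z$}{G24 x Z}}\label{sec:fixed}
Let $\E$ be Morava $E$-theory of height $2$, so that $\E_\ast=W(\F_9)[[u_1]][u^{\pm1}]$. Let $G=G_{24}$ be the subgroup of the extended stabiliser group defined in \cite[\S1]{GHMR}. It contains $-1$ and the element $\sigma=-\frac12(1+\omega S)$ of order $3$. We quote the following from \cite[\S3]{GHMR}. In positive cohomological degrees, $H^\ast(G,\E_\ast)$ agrees with
\begin{equation}\label{eq:G}
\F_3[\al,\be,\Delta^{\pm1}]/(\al^2),\qquad|\al|=(1,4),\quad|\be|=(2,12),\quad|\Delta|=(0,24),
\end{equation}
where $\al$ and $\be$ are the images of $\al_1$ and $\be_1$. In the homotopy fixed point spectral sequence, $d_5(\Delta)=\pm\al\be^2$.

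The central element $\psi=4$ of the stabiliser group acts on $\E_{2k}$ by $4^{\pm k}$. Thus $\psi-1$ is always divisible by $3$, and on $\E_m$ with $3\nmid m$ it is $3$ times a unit. Let the discrete group $\Gamma=G\times\Z$ act on $\E$ through $G$ and $\psi$. Homotopy fixed points for $\Gamma$ are the fibre of $\psi-1$ on those for $G$. By \eqref{eq:G}, for $f\geq2$ we obtain short exact sequences
\begin{equation}\label{eq:Gamma}
0\to H^{f-1}(G,\E_m)\xrightarrow{\partial}H^f(\Gamma,\E_m)\to H^f(G,\E_m)\to0,
\end{equation}
in which $\partial$ is linear over $H^\ast(\Gamma,\E_\ast)$ up to sign. In particular,
\begin{equation}\label{eq:gap}
H^f(\Gamma,\E_m)=0\qquad\text{for }f\geq2\text{ and }m\equiv8\bmod12.
\end{equation}

For a finite spectrum $X$ with cells in dimensions divisible by $4$, consider the towers
\[
F_mX=\Tot\,\tau_{\geq m}(X\wedge\MU^{\wedge\bullet+1}),\qquad
J_mX=(\tau_{\geq m}(\E\wedge X))^{h\Gamma}.
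\]
These give the ANSS and the homotopy fixed point spectral sequence, starting from their $E_2$-pages; see \cite{Lev} for this form of the ANSS. They are the filtered spectra behind the synthetic approach, but we need only their long exact sequences. The layers have homotopy groups
\begin{align*}
\pi_{m-f}(F_mX/F_{m+1}X)&=\Ext^{f,m}(\BP_\ast X),\\
\pi_{m-f}(J_mX/J_{m+1}X)&=H^f(\Gamma,\E_mX).
\end{align*}
Both vanish unless $4\mid m$, the second because the central element $-1$ acts on $\E_{2k}$ by $(-1)^k$. The same holds with $G$ in place of $\Gamma$. So $E_2=E_5$ in all three spectral sequences. The map $\partial$ comes from a map of towers, so it commutes with differentials up to sign.

As $\E$ is complex orientable, the ANSS of $\E\wedge X$ is concentrated on the $0$-line. The unit of $\E$ therefore gives a natural map of towers
\[
F_mX\to\bigl(\Tot\,\tau_{\geq m}(\E\wedge X\wedge\MU^{\wedge\bullet+1})\bigr)^{h\Gamma}\simeq J_mX.
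\]
On $E_2$-pages this is the usual map $\Ext^\ast(N)\to H^\ast(\Gamma,\E_\ast\otimes_{\BP_\ast}N)$, which is defined for all comodules $N$ and respects products and connecting homomorphisms. The next lemma lets us compute it on the $2$-line using $G$ alone.

\begin{lemma}\label{lm:bockstein}
Suppose that $3\nmid m$ and that $y\in H^1(\Gamma,\E_m/3)$ is killed by a power of $v_1$. Then $\delta_0y\in H^2(\Gamma,\E_m)$ is zero if and only if $y|_G$ is zero.
\end{lemma}

\begin{proof}
The cohomology of $\Gamma$ is computed by pairs of $G$-cochains, with differential $(x,x')\mapsto(dx,(\psi-1)x-dx')$. Modulo $3$ this complex splits, so
\[H^f(\Gamma,\E_\ast/3)=H^f(G,\E_\ast/3)\oplus H^{f-1}(G,\E_\ast/3).\]
As $H^0(G,\E_\ast/3)$ has no $v_1$-torsion, we have $y=(y|_G,0)$. So $y|_G=0$ implies $\delta_0y=0$.

Conversely, let $x$ be an integral cochain lifting a cocycle for $y|_G$, and write $\psi-1=3\lambda$ on $\E_m$. Then $\delta_0y$ is represented by $(dx/3,\lambda x)$. The second component of its reduction modulo $3$ is $\lambda\,y|_G$, and $\lambda$ is a unit.
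\end{proof}

The next two propositions are counterparts of results in \cite[\S6]{BS}, \cite[Th.~A]{CD}, and \cite[\S4]{Dav}.

\begin{prop}\label{pr:images}
The images of $\be_{1+9s}$ and $\be_{3/3}$ in $H^2(G,\E_\ast)$ are $\pm\be\Delta^{6s}$ and $\pm\be\Delta$. The image of $\be_{2+9t}$ in $H^2(\Gamma,\E_\ast)$ is $\pm\partial(\al\Delta^{1+6t})$.
\end{prop}

\begin{proof}
By \eqref{eq:G} and \eqref{eq:Gamma}, each target group has order $3$ and is generated by the stated class. So we need only show that the images are nonzero. For $\be_{3/3}$ this holds because $d_5(\be_{3/3})$ maps to $\pm\al\be^3\neq0$.

Let $3\nmid k$. By definition $\be_k=\delta_0y_k$, where $y_k=\delta_1(v_2^k)\in\Ext^{1,16k-4}(\BP_\ast/3)$ is killed by $v_1$. Since $\eta_R(v_2)\equiv v_2+v_1t_1^3$ modulo $(3,v_1^2)$, the class $y_k$ is represented modulo $v_1$ by $kv_2^{k-1}t_1^3$. The element $\sigma$ acts trivially on $\E_\ast/(3,v_1)=\F_9[u^{\pm1}]$, and both $v_2$ and $t_1(\sigma)$ are units there. So this cocycle restricts to a nonzero homomorphism on $\langle\sigma\rangle$, and hence $y_k|_G\neq0$.

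For $k=1+9s$, the group $H^1(G,\E_{16k-4})$ is zero, so $\delta_0(y_k|_G)\neq0$. For $k=2+9t$, apply Lemma~\ref{lm:bockstein}.
\end{proof}

We now recall the $2$-line from Miller--Ravenel--Wilson \cite[Th.~2.6]{MRW}. For $n\geq0$ and $k\geq1$ prime to $3$, put $N=3^n$ if $k=1$ or $n=0$, and $N=4\cdot3^{n-1}-1$ otherwise. There is an invariant element $x\in\BP_\ast/(3,v_1^N)$ of degree $16\cdot3^nk$, which gives classes
\[
\be_{3^nk/r}=\delta_0\delta_r(x)\in\Ext^{2,\,16\cdot3^nk-4r},\qquad1\leq r\leq N.
\]
The $2$-line is generated by these classes, together with classes obtained by dividing some of those with $3\mid r$ by powers of $3$.

\begin{prop}\label{pr:twoline}
The map $\Ext^{2,m}\to H^2(\Gamma,\E_m)$ is zero for $m\equiv52\bmod144$.
\end{prop}

\begin{proof}
A generator in this degree has $4\cdot3^nk-r\equiv13\bmod36$. Then $r\equiv3\bmod4$, so $r\leq N$ forces $n\geq1$. Hence $r\equiv11\bmod12$, which forces $n\geq2$. Hence $r\equiv23\bmod36$. In particular $3\nmid r$, so the generator is $\delta_0\delta_r(x)$.

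Now $N$ is either divisible by $3$ or congruent to $11$ or $35$ modulo $36$. Thus $r<N$, and $\delta_r(x)=v_1\delta_{r+1}(x)$. Since $24\mid m-4$, the groups $H^1(G,\E_{m-4})$ and $H^2(G,\E_{m-4})$ vanish, and so does $H^1(G,\E_{m-4}/3)$. Therefore $\delta_r(x)|_G=0$. As $\delta_r(x)$ is killed by $v_1^r$, Lemma~\ref{lm:bockstein} applies.
\end{proof}

\section{Nonvanishing of products}\label{sec:nonvanishing}
In this section $\be_{1+9s}$ and $\be_{2+9t}$ may be any homotopy classes detected by the elements of the same names. Two of the three products we need can be treated on the $E_2$-page.

\begin{prop}\label{pr:easy}
The products $[\al_1\be_{3/3}]\be_{1+9s}$ and $\prod_{i=1}^5\be_{1+9s_i}$ are nonzero in $\pi_\ast\Sph$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:images}, the first product is represented by a class in $\Ext^5$ with image $\pm\al\be^2\Delta^{1+6s}\neq0$ in $H^5(G,\E_\ast)$. It could only be hit from the $0$-line, which supports no differentials.

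The second is represented by a class in $\Ext^{10}$ with image $\pm\be^5\Delta^{6n}\neq0$, where $n=\sum s_i$. The group $H^5(G,\E_\ast)$ is spanned by the classes $\al\be^2\Delta^k$, and these are $d_5$-cycles because $\al^2=0$. So our class is not hit by a $d_5$. The only other possibility is a $d_9$ from the $1$-line, which supports no differentials.
\end{proof}

For the last product, multiplication by $\al_1$ is zero on the relevant class of $H^\ast(\Gamma,\E_\ast)$, so we pass to the cofibre of $\al_1$. Write
\[\Sph\xrightarrow{\iota}Y=\Sph\cup_{\al_1}e^4\xrightarrow{q}\Sph^4.\]
As $\al_1^2=0$, there is a class $a\in\pi_7Y$ with $qa=\al_1$. It satisfies $\al_1a=\pm\iota\langle\al_1,\al_1,\al_1\rangle=\pm\iota\be_1$. No differential reaches filtration $\leq2$, so these relations also hold on the $E_2$-page of the ANSS. We obtain a permanent cycle
\begin{equation}\label{eq:a}
a\in H^1(G,\E_8Y)\qquad\text{with}\qquad qa=\al,\quad\al a=\pm\iota\be.
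\end{equation}

\begin{prop}\label{pr:hard}
The product $\al_1\be_{2+9t}\be_{1+9s_1}\be_{1+9s_2}$ is nonzero in $\pi_\ast\Sph$.
\end{prop}

\begin{proof}
Put $w=\be_{2+9t}\be_{1+9s_1}\be_{1+9s_2}$, $n=t+s_1+s_2$, and $m=52+144n$. Choose a lift $\tilde w\in\pi_{m-6}F_m\Sph$ of $w$ representing the corresponding product in $\Ext^{6,m}$. By Proposition~\ref{pr:images}, this product maps to
\[\pm\partial(\al\be^2\Delta^{1+6n})\in H^6(\Gamma,\E_m).\]
The sequence $\Sph\to Y\to\Sph^4$ is short exact on $\MU$- and $\E$-homology. So there is a cofibre sequence
\[F_{m+4}\Sph\to F_{m+4}Y\to\Sigma^4F_m\Sph,\]
which maps to the analogous one for $J$. Its boundary map takes $\tilde w$ to a lift $z\in\pi_{m-3}F_{m+4}\Sph$ of $\pm\al_1w$.

Suppose that $\al_1w=0$. The map $\pi_{m-3}F_m\Sph\to\pi_{m-3}\Sph$ is injective, because $\Ext^{1,m-1}=\Ext^{0,m-2}=0$. So $z$ dies in $F_m\Sph$, and is the boundary of an element of
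\[\pi_{m-2}(F_m\Sph/F_{m+4}\Sph)=\Ext^{2,m}.\]
By Proposition~\ref{pr:twoline}, $z$ then maps to zero in $\pi_{m-3}J_{m+4}\Sph$. Hence the image of $\tilde w$ in $\pi_{m-6}J_m\Sph$ lifts to $\pi_{m-2}J_{m+4}Y$. This gives a permanent cycle
\[c\in H^6(\Gamma,\E_{m+4}Y)\qquad\text{with}\qquad qc=\pm\partial(\al\be^2\Delta^{1+6n}).\]
By \eqref{eq:gap} we have $H^6(\Gamma,\E_{m+4})=0$, so $q$ is injective in this degree. Thus $c=\pm\partial(a\be^2\Delta^{1+6n})$, and \eqref{eq:a} gives
\[
d_5(c)=\pm\partial(\al a\be^4\Delta^{6n})=\pm\iota\,\partial(\be^5\Delta^{6n})\in H^{11}(\Gamma,\E_{m+8}Y).
\]
The class $\partial(\be^5\Delta^{6n})$ is nonzero by \eqref{eq:Gamma}. The kernel of $\iota$ in this degree is a quotient of $H^{10}(\Gamma,\E_{m+4})$, which is zero by \eqref{eq:gap}. So $d_5(c)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each product claimed to vanish is a multiple of one in Corollary~\ref{cor:vanishing}. Each product claimed not to vanish divides one in Proposition~\ref{pr:easy} or Proposition~\ref{pr:hard}.
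\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{GHMR05}
\small

\bibitem[BP04]{BP}
M.~Behrens and S.~Pemmaraju, \emph{On the existence of the self map $v_2^9$ on the Smith--Toda complex $V(1)$ at the prime $3$}, Contemp. Math. \textbf{346} (2004), 9--49.

\bibitem[BS21]{BS}
E.~Belmont and K.~Shimomura, \emph{Beta families arising from a $v_2^9$ self map on $S/(3,v_1^8)$}, arXiv:2109.01059.

\bibitem[CD24]{CD}
C.~Carrick and J.~M.~Davies, \emph{Nonvanishing of products in $v_2$-periodic families at the prime $3$}, arXiv:2410.02564.

\bibitem[Dav25]{Dav}
J.~M.~Davies, \emph{Revisiting the $\beta_1$-action on the $3$-primary stable homotopy groups of spheres}, arXiv:2511.02324.

\bibitem[GHMR05]{GHMR}
P.~Goerss, H.-W.~Henn, M.~Mahowald, and C.~Rezk, \emph{A resolution of the $K(2)$-local sphere at the prime $3$}, Ann. of Math. \textbf{162} (2005), 777--822.

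\bibitem[HS98]{HS}
M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[Lev15]{Lev}
M.~Levine, \emph{The Adams--Novikov spectral sequence and Voevodsky's slice tower}, Geom. Topol. \textbf{19} (2015), 2691--2740.

\bibitem[MRW77]{MRW}
H.~R.~Miller, D.~C.~Ravenel, and W.~S.~Wilson, \emph{Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. \textbf{106} (1977), 469--516.

\bibitem[Rav04]{Rav}
D.~C.~Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem[Shi00]{Shi}
K.~Shimomura, \emph{On the action of $\beta_1$ in the stable homotopy of spheres at the prime $3$}, Hiroshima Math. J. \textbf{30} (2000).

\bibitem[Tod71]{Toda}
H.~Toda, \emph{Algebra of stable homotopy of $Z_p$-spaces and applications}, J. Math. Kyoto Univ. \textbf{11} (1971), 197--251.

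\end{thebibliography}
\end{document}
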